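\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Sn}{\mathcal{S}_n}
\newcommand{\E}{\mathcal{E}}
\newcommand{\heading}[1]{\par\vspace{0.8cm}\refstepcounter{section}%
\centerline{\large\textbf{\thesection}\hspace{0.25cm}\textsc{#1}}%
\nopagebreak\vspace{0.4cm}}

\begin{document}

\begin{center}
{\large\bf ON A WILF-EQUIVALENCE FOR SCHR\"ODER PERMUTATIONS}\\[0.5cm]
Claude. Autonomous unpublished manuscript
\end{center}

{\footnotesize\noindent
\textsc{Abstract.} Reifegerste used ranked essential sets to match the
$\{1243,2143\}$-avoiding permutations that avoid $12\cdots k$ with those that
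avoid $213\cdots k$. We give a short, self-contained proof which needs no
information about the structure of these permutations. One extremal choice
shows that West's correspondence for unrestricted permutations respects the
two additional patterns. The argument provides a single explicit bijection
that serves for all $k$ at once, and it also proves the generalization that
Reifegerste conjectured.\par}

\heading{Introduction}

We picture a permutation $\pi=\pi_1\cdots\pi_n$ in the symmetric group $\Sn$,
$n\ge1$, as a set of $n$ \emph{dots} $(i,\pi_i)$ in an $n\times n$ array. Rows
are numbered from north to south and columns from west to east. Compass
directions are strict unless we say \emph{weakly}: the square $(p,q)$ is south
of $(i,j)$ if $p>i$, and southeast of it if $p>i$ and $q>j$. An
\emph{occurrence} of a pattern $\tau$ is a set of dots whose columns, read from
north to south, are ordered like the letters of $\tau$. A permutation without
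such an occurrence \emph{avoids} $\tau$, and $\Sn(T)$ consists of the
permutations in $\Sn$ that avoid all members of the set $T$. The elements of
$\Sn(1243,2143)$ are known as \emph{Schr\"oder permutations}.

Egge and Mansour \cite{EM} decomposed these permutations at their largest
letter and expressed various generating functions by Chebyshev polynomials.
Two of their formulas coincide, so that
\[
|\Sn(1243,2143,12\cdots k)|=|\Sn(1243,2143,213\cdots k)| .
\]
(The pattern $213\cdots k$ is read as $1$ for $k=1$ and as $21$ for $k=2$.)
They asked for a combinatorial explanation. Reifegerste's answer
\cite[Cor.~3.4]{R2} is the result that we prove anew:
\begin{quote}
\emph{There is a bijection $\omega$ of $\Sn(1243,2143)$ onto itself which,
for every $k\ge1$, maps the permutations avoiding $12\cdots k$ onto those
avoiding $213\cdots k$.}
\end{quote}
Her proof describes Schr\"oder permutations by their ranked essential sets,
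using the work of Fulton \cite{F} and of Eriksson and Linusson \cite{EL}. It
then reduces increasing subsequences to the $132$-avoiding case treated in
\cite{R1}, develops a separate criterion for $213\cdots k$, and constructs the
map and its inverse for a given $k$.

Let $T_m$, for $m\ge3$, consist of the patterns of length $m$ that end in
$m(m-1)$. Then $T_4=\{1243,2143\}$. Reifegerste conjectured that the above
identity remains true with $T_m$ in place of $T_4$ \cite[Conj.~5.2]{R2}. We
know of no earlier proof of this.

Our approach is to drop the additional patterns and to work in all of $\Sn$.
There, a correspondence between $\Sn(12\cdots k)$ and $\Sn(213\cdots k)$ is
classical. It is due to Simion and Schmidt \cite{SS} for $k=3$ and to West
\cite{W} in general. We show in a few lines that it preserves $T_m$-avoidance.
No decomposition, encoding or enumeration of Schr\"oder permutations is
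needed.

Section 2 recalls West's correspondence, with proofs. Section 3 contains the
new step and the bijection. These two sections are the whole proof, both of
Reifegerste's result and of her conjecture. Section 4 is a supplement: it
gives short proofs of the three theorems on which her argument rests, and
compares the two constructions. We close with two extensions.

\heading{A description of West's correspondence}

The results of this section are known. We present them by means of a board, as
in Babson and West \cite{BW} and Backelin, West and Xin \cite{BWX}.

Fix $k\ge2$. The \emph{board} $B(\pi)$ of $\pi\in\Sn$ is the set of squares
that have an increasing sequence of $k-2$ dots to their southeast. (For $k=2$
it is the whole array.) It is a Young diagram, that is, it contains with each
square all squares weakly northwest of it.

\begin{lemma}\label{board}
If $\sigma\in\Sn$ has the same dots as $\pi$ outside $B(\pi)$, then
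$B(\sigma)=B(\pi)$.
\end{lemma}

\begin{proof}
Southeast of a square that lies outside $B(\pi)$ or is a corner of $B(\pi)$,
the two permutations have the same dots. So the Young diagram $B(\sigma)$
contains no square outside $B(\pi)$, and it contains every corner of $B(\pi)$.
\end{proof}

Thus $\Sn$ splits into \emph{$k$-classes}. The members of a class have a common
board, and they arise from one another by rearranging the dots inside it.

\begin{lemma}\label{west}
Each $k$-class contains exactly one permutation that avoids $12\cdots k$, and
exactly one that avoids $213\cdots k$.
\end{lemma}

\begin{proof}
Remove the dots inside the board $B$, and refill the vacated rows from south
to north. Call a column \emph{available} if it is still empty and meets the
current row inside $B$. Since $B$ is a Young diagram, all columns refilled so
far meet the current row inside $B$. Hence the number of available columns
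does not depend on the earlier choices. It is positive because the class is
not empty. So the members of the class correspond to the sequences of choices,
and we never get stuck.

Let $\sigma$ be a member, and let $i<i'$. The letters $\sigma_i\sigma_{i'}$
begin an occurrence of $12\cdots k$ or $213\cdots k$ if and only if
$(i',\max\{\sigma_i,\sigma_{i'}\})\in B$. This says exactly that row $i'$ was
refilled and that column $\sigma_i$ was available at that moment. Therefore
$\sigma$ avoids $12\cdots k$ if and only if we always chose the westernmost
available column, and it avoids $213\cdots k$ if and only if we always chose
the easternmost one.
\end{proof}

Let $w_k$ be the involution of $\Sn$ that interchanges these two members of
each $k$-class (they may coincide) and fixes all other permutations.

\begin{example}
For $k=3$, the board of $42513$ has row lengths $4,4,2,2$, and its class is
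$\{42513,\,24513,\,41523,\,14523\}$. The first member avoids $123$ and the last
avoids $213$.
\begin{center}
\unitlength=0.42cm
\begin{picture}(15,5)
\linethickness{0.2pt}
\multiput(0,0)(0,1){6}{\line(1,0){5}}
\multiput(0,0)(1,0){6}{\line(0,1){5}}
\multiput(10,0)(0,1){6}{\line(1,0){5}}
\multiput(10,0)(1,0){6}{\line(0,1){5}}
\put(3.5,4.5){\circle*{0.45}}\put(1.5,3.5){\circle*{0.45}}
\put(4.5,2.5){\circle*{0.45}}\put(0.5,1.5){\circle*{0.45}}
\put(2.5,0.5){\circle*{0.45}}
\put(10.5,4.5){\circle*{0.45}}\put(13.5,3.5){\circle*{0.45}}
\put(14.5,2.5){\circle*{0.45}}\put(11.5,1.5){\circle*{0.45}}
\put(12.5,0.5){\circle*{0.45}}
\put(7.5,2.5){\makebox(0,0){$\longleftrightarrow$}}
\linethickness{1.4pt}
\multiput(0,5)(10,0){2}{\line(1,0){4}}
\multiput(4,3)(10,0){2}{\line(0,1){2}}
\multiput(2,3)(10,0){2}{\line(1,0){2}}
\multiput(2,1)(10,0){2}{\line(0,1){2}}
\multiput(0,1)(10,0){2}{\line(1,0){2}}
\multiput(0,1)(10,0){2}{\line(0,1){4}}
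\end{picture}\\[1ex]
{\footnotesize\textbf{Figure 1}\quad The permutations $42513$ and
$w_3(42513)=14523$ with their board.}
\end{center}
\end{example}

\heading{Additional forbidden subsequences}

An occurrence of a pattern from $T_m$ consists of two dots $a$ and $b$, with
$a$ northeast of $b$, and of any $m-2$ dots northwest of both. The idea is to
push $a$ and $b$ so far to the southeast that the rearrangement cannot affect
them.

\begin{lemma}\label{key}
Let $k\ge2$ and $m\ge3$, and let $\pi$ avoid at least one of $12\cdots k$ and
$213\cdots k$. If $\pi$ contains a pattern from $T_m$, then so does every
$\sigma$ in the $k$-class of $\pi$.
\end{lemma}

\begin{proof}
Among all occurrences in $\pi$ of patterns from $T_m$, choose one whose last
two dots $a=(i,\pi_i)$ and $b=(\pi^{-1}_j,j)$, in this order, make $i+j$ as
large as possible. Let $x$ be its first dot. Every dot southeast of the square
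$(i,j)$ is southeast of both $a$ and $b$. Indeed, if it were west of $a$ it
could replace $b$, and if it were north of $b$ it could replace $a$; either
change would increase $i+j$.

An increasing sequence of $k-2$ dots southeast of $(i,j)$ would therefore
extend $xa$ to an occurrence of $12\cdots k$, and $ab$ to an occurrence of
$213\cdots k$. Hence $(i,j)\notin B(\pi)$. It follows that $\pi$ and $\sigma$
have the same dots weakly southeast of $(i,j)$, among them $a$ and $b$. If
there are $t$ such dots then, by inclusion and exclusion, each of the two
permutations has exactly $(i-1)+(j-1)-(n-t)$ dots northwest of $(i,j)$. So
$\sigma$, like $\pi$, has at least $m-2$ dots northwest of both $a$ and $b$.
\end{proof}

Applying the lemma in both directions, we see that $w_k$ maps $\Sn(T_m)$ onto
itself. For a given $k$, this already answers the question of Egge and
Mansour. To treat all $k$ simultaneously we compose the involutions.

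\begin{theorem}\label{main}
The bijection $\omega=w_2\circ w_3\circ\cdots\circ w_n$ of $\Sn$, in which
$w_n$ is applied first, maps $\Sn(T_m)$ onto itself for every $m\ge3$, and maps
$\Sn(12\cdots k)$ onto $\Sn(213\cdots k)$ for every $k\ge1$.
\end{theorem}

\begin{proof}
The first assertion holds for each factor. The second is trivial for $k=1$ and
for $k>n$, so let $2\le k\le n$. For $l>k$, an element of $\Sn(12\cdots k)$
avoids both $12\cdots l$ and $213\cdots l$, and is thus fixed by $w_l$. Next,
$w_k$ maps $\Sn(12\cdots k)$ onto $\Sn(213\cdots k)$. For $l<k$, every
permutation moved by $w_l$ avoids $12\cdots l$ or $213\cdots l$, and hence
avoids $213\cdots k$. So the remaining factors map $\Sn(213\cdots k)$ onto
itself.
\end{proof}

Restricting $\omega$ to $\Sn(T_4)$ gives \cite[Cor.~3.4]{R2} as stated in the
introduction. For arbitrary $m$ we obtain \cite[Conj.~5.2]{R2}.

\begin{corollary}
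For all $n,k\ge1$ and $m\ge3$, the sets $\Sn(T_m\cup\{12\cdots k\})$ and
$\Sn(T_m\cup\{213\cdots k\})$ have the same cardinality.
\end{corollary}

\begin{remark}
Avoidance of $T_m$ is not constant on classes, so the hypothesis on $\pi$ in
Lemma \ref{key} is needed. The $3$-class of the Schr\"oder permutations $43215$
and $12345$ also contains $12435$.
\end{remark}

\heading{A connection to essential sets}

The square chosen in the proof of Lemma \ref{key} belongs to Fulton's essential
set, and the choice was suggested by the role that this set plays in
\cite{R2}. Although we had no need for Theorems 2.1, 3.1 and 3.3 of that paper,
a similar extremal choice proves them too.

The \emph{diagram} $D(\pi)$ consists of the squares $(i,j)$ with $\pi_i>j$ and
$\pi^{-1}_j>i$. Such a square is \emph{essential} if neither $(i+1,j)$ nor
$(i,j+1)$ lies in $D(\pi)$. Thus the set $\E(\pi)$ of essential squares is
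defined by
\begin{equation}\label{ess}
\pi_i>j\ge\pi_{i+1}\quad\mbox{and}\quad\pi^{-1}_j>i\ge\pi^{-1}_{j+1}.
\end{equation}
The \emph{rank} $\rho=\rho(i,j)$ counts the dots northwest of $(i,j)$. For
$(i,j)\in D(\pi)$, cut the array after row $i$ and after column $j$. The upper
left, upper right, lower left and lower right \emph{blocks} then contain
$\rho$, $i-\rho$, $j-\rho$ and $n-i-j+\rho$ dots, respectively.

\begin{lemma}\label{slide}
Let $X$ and $Y$ be nonempty sets of dots such that every dot of $X$ is
northeast of every dot of $Y$. Then some essential square has $X$ in its upper
right block and $Y$ in its lower left block.
\end{lemma}

\begin{proof}
The last row of $X$ and the last column of $Y$ meet in a diagram square with
this property. Take such a diagram square $(i,j)$ with $i+j$ maximal. If
$(i+1,j)\in D(\pi)$, then $\pi_{i+1}>j$, so row $i+1$ contains no dot of $Y$
and $(i+1,j)$ has the property as well. Hence $(i+1,j)\notin D(\pi)$, and
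symmetrically $(i,j+1)\notin D(\pi)$.
\end{proof}

The next statement includes Theorems 2.1, 5.1 and 3.3 of \cite{R2}.

\begin{proposition}\label{criteria}
Let $\pi\in\Sn$, $m\ge3$ and $k\ge2$.
\begin{itemize}
\item[\rm a)] $\pi\in\Sn(T_m)$ if and only if no essential square has rank
greater than $m-3$.
\item[\rm b)] $\pi\in\Sn(213\cdots k)$ if and only if no essential square lies
in $B(\pi)$. When $\pi$ avoids $2143$, an essential square $(i,j)$ lies outside
$B(\pi)$ if and only if $i+j\ge n+3-k+\rho(i,j)$.
\end{itemize}
\end{proposition}

\begin{proof}
a) Apply Lemma \ref{slide} to the last two dots of an occurrence. The other
$m-2$ dots then lie in the upper left block. Conversely, $m-2$ dots northwest
of an essential square $(i,j)$ form an occurrence together with the dots in
row $i$ and column $j$.

b) Apply Lemma \ref{slide} to the first two dots of an occurrence. The other
$k-2$ dots then lie in the lower right block. Conversely, if $(i,j)$ is
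essential then, by (\ref{ess}), the dots in column $j+1$ and row $i+1$ form a
pattern $21$ northwest of all dots of the lower right block. So
$(i,j)\in B(\pi)$ yields an occurrence of $213\cdots k$. If $\pi$ avoids
$2143$, the same observation shows that the $n-i-j+\rho$ dots of this block
are increasing, which gives the last assertion.
\end{proof}

Following \cite{R2}, put
$\E^*(\pi)=\{(i-\rho(i,j),\,j-\rho(i,j)):(i,j)\in\E(\pi)\}$. Call a pair
$(p,q)$ of nonnegative integers \emph{admissible} if no $(u,v)\in\E^*(\pi)$
satisfies both $u>p$ and $v>q$.

\begin{proposition}\label{lis}
If $\pi\in\Sn$ avoids $2143$, then the length of a longest increasing
subsequence of $\pi$ is the maximum of $n-p-q$ over all admissible pairs.
\end{proposition}

\begin{proof}
Let $I$ be a longest increasing sequence of dots. Suppose that $p$ of the
other dots are northeast of some dot of $I$. Each of the remaining
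$q=n-|I|-p$ dots is southwest of some dot of $I$, since it cannot be added to
$I$. An upper right block with more than $p$ dots contains a dot weakly
southwest of a dot of $I$, and so contains that dot of $I$. Likewise, a lower
left block with more than $q$ dots meets $I$. As $I$ cannot meet both of these
blocks of one square, $(p,q)$ is admissible.

Conversely, let $(p,q)$ be admissible, and let $C(a)$ be the set of dots
southwest of the dot $a$. These sets form a chain under inclusion (a standard
property of $2143$-avoiding permutations, see \cite[Ch.~1]{M}). For if $a$ is
north of $b$, and if $x\in C(a)\setminus C(b)$ and $y\in C(b)\setminus C(a)$,
then $axby$ is an occurrence of $2143$. Let $X=\{a:|C(a)|>q\}$. If $X$ is not
empty, Lemma \ref{slide}, applied to $X$ and the smallest $C(a)$ with $a\in X$,
shows that $|X|\le p$. The union of the sets $C(a)$ with $a\notin X$ has at
most $q$ elements. Delete this union and $X$. At least $n-p-q$ dots remain, and
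none is southwest of another, so they are increasing.
\end{proof}

For a Schr\"oder permutation $\pi$, Reifegerste defines $\phi(\pi)$ as the
$132$-avoiding permutation whose essential set is $\E^*(\pi)$, with all ranks
zero. Then $\E^*(\phi(\pi))=\E^*(\pi)$, so $\pi$ and $\phi(\pi)$ avoid the same
patterns $12\cdots k$. This is \cite[Theo.~3.1]{R2}.

Finally, we describe the effect of West's correspondence on essential sets.

\begin{corollary}
If $\pi\in\Sn$ avoids $12\cdots k$, where $k\ge2$, then
$\E(w_k(\pi))=\E(\pi)\setminus B(\pi)$, and the ranks of these squares are
unchanged.
\end{corollary}

\begin{proof}
Condition (\ref{ess}) depends only on the dots weakly southeast of $(i,j)$. So
does the rank, by the count in Lemma \ref{key}. Hence $\pi$ and $w_k(\pi)$ have
the same ranked essential squares outside their board. By Proposition
\ref{criteria}b, $w_k(\pi)$ has none inside it.
\end{proof}

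\begin{remark}
Let $\pi$ be a Schr\"oder permutation that avoids $12\cdots k$. In the proof of
\cite[Cor.~3.4]{R2} it is shown that its essential squares satisfy
$i+j\ge n+2-k+2\rho(i,j)$, and the image of $\pi$ is defined by deleting those
with $i+j=n+2-k$. By Proposition \ref{criteria}b, these are exactly the
essential squares in $B(\pi)$. So for a given $k$, Reifegerste's map is a
restriction of West's.
\end{remark}

\heading{Perspectives}

Lemmas \ref{board}, \ref{west} and \ref{key} do not use that the common tail
$3\cdots k$ of the two patterns is increasing. Let $\tau$ be any arrangement of
$3,\ldots,k$, and define the board by occurrences of $\tau$. The same proofs
then give
\[
|\Sn(T_m\cup\{12\tau\})|=|\Sn(T_m\cup\{21\tau\})|
\qquad\mbox{for all $n\ge1$ and $m\ge3$.}
\]

For the increasing tail, transposition of the array takes $k$-classes to
$k$-classes and fixes both patterns. By the uniqueness in Lemma \ref{west},
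every $w_k$ commutes with taking inverses, and so does $\omega$. Theorem
\ref{main} therefore also holds with $\Sn$ replaced by its set of involutions.

\renewcommand{\refname}{\centerline{\normalfont\large\scshape References}}
\end{document}
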